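\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Tree universality in random graphs via rollback and spread: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen Antonir, Lichev and Zhukovskii recently proved that there is one constant $C$ for which $G(n,C\ln n/n)$ contains, with high probability, all spanning trees of any fixed maximum degree. We give a short combinatorial proof of this theorem. Its only external inputs are Hall's theorem, Chernoff's bound, the local lemma and the fractional expectation-threshold theorem. The proof also allows the maximum degree to grow like $(\ln\ln n)^{1/100}$.
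\end{abstract}

\maketitle

\section{Introduction}

A host graph is \emph{$\mathcal F$-universal} when each member of the family $\mathcal F$ embeds into it. We are concerned with the family $\cT_{n,\Delta}$ of trees with $n$ vertices and degrees at most $\Delta$, and the host is the binomial random graph $G(n,p)$. For constant $\Delta$, Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ} located the threshold for $\cT_{n,\Delta}$-universality up to a factor which does not depend on $\Delta$. The aim of this paper is to prove their theorem in a few pages.

Sections~\ref{sec:trees} and~\ref{sec:intro-linking} recall the earlier work. Section~\ref{sec:result} states the theorem, and Section~\ref{sec:strategy} explains the proof and the origin of each of its ideas.

\subsection{Tree universality}\label{sec:trees}

Friedman and Pippenger~\cite{FP} showed how to embed bounded-degree trees into an expander one vertex at a time. Using their theorem, Alon, Krivelevich and Sudakov~\cite{AKS} proved that a random graph of large constant average degree is whp\footnote{With high probability: the probability tends to $1$ as $n\to\infty$.} universal for almost-spanning trees of bounded degree. Spanning trees require $p\ge(1-o(1))\ln n/n$, because of isolated vertices. Montgomery~\cite{Mon} confirmed a conjecture of Kahn by proving that $G(n,C\ln n/n)$ is whp $\cT_{n,\Delta}$-universal for some $C=C(\Delta)$, and he suggested that $C$ need not depend on $\Delta$.

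This was proved in~\cite{CLZ}. That proof treats four classes of trees, and it imports the theorem of~\cite{AKS} and several lemmas of~\cite{Mon}. Most of the work goes into trees whose number of leaves is of order $n\ln\ln n/\ln n$. These are peeled into layers, the layers are shifted to control their sizes, and they are then embedded by constrained many-to-one matchings.

Two other approaches have appeared since. Campos, Morris, Morris and Riordan~\cite{CMMR} use containers, which for trees reach $p=n^{-1+\varepsilon}$. Chen and Zhang~\cite{CZ} prove that a regular graph is $\cT_{n,\Delta}$-universal if its degree exceeds all its other eigenvalues, in absolute value, by a factor $C\Delta^4$. Their theorem is deterministic, and it can be applied to $G(n,p)$ once a suitable regular spanning subgraph has been found. Its proof expands the number of embeddings as a signed sum. The terms are controlled by a high-girth sparsification, an expansion on the universal cover and a complex-analytic coefficient estimate. We use neither approach.

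\subsection{Linking systems}\label{sec:intro-linking}

A \emph{linking system} between two sets of equal size is a graph in which every bijection between these sets is realised by disjoint paths of a common length that cover the whole graph. This length is the \emph{depth}. Hyde, Morrison, M\"uyesser and Pavez-Sign\'e~\cite{HMMP} built such systems in expanders from sorting networks, with polylogarithmic depth. The optimal depth $\Theta(\ln n/\ln\ln n)$ in $G(n,C\ln n/n)$ was reached in~\cite{CLZ}. We need a system of this depth too, and we give a shorter construction.

\subsection{Main result}\label{sec:result}

\begin{thm}\label{thm:main}
Let $C=2\cdot10^6$ and $\Delta=\lfloor(\ln\ln n)^{1/100}\rfloor$. Then whp $G(n,C\ln n/n)$ is $\cT_{n,\Delta}$-universal. In particular, the same holds for every constant $\Delta\ge2$, with the same $C$.
\end{thm}

The second sentence is~\cite[Theorem~1]{CLZ}. The numerical constants are chosen for convenience. The argument also recovers the result of~\cite{CLZ} on cycle factors at this density (Remark~\ref{rem:cycles}). We do not treat the results of~\cite{CLZ} for denser random graphs.

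\subsection{Proof strategy}\label{sec:strategy}

In the random graph, any two disjoint sets of size $m=\Theta(n\ln\ln n/\ln n)$ are joined by an edge. The graph also has many \emph{matchmakers}, which are sets of size $O(m)$ into which all small sets expand. This notion goes back to Glebov, Johannsen and Krivelevich (see~\cite{Gle,Mon}). We use the dichotomy of Krivelevich~\cite{Kri} between leaves and bare paths, with a single threshold at $2m$ leaves.

\step{Trees with many leaves.}
The standard plan~\cite{Gle,Mon} is to cover a matchmaker by parents of leaves, embed the rest of the tree by the rollback method, and attach the leaves by a matching. Rollback needs about $\Delta m$ spare vertices, and there may be too few leaves to absorb them. This is the obstacle which the layers of~\cite{CLZ} are designed to overcome.

We avoid it by finishing the embedding inside a small reservoir fixed in advance. There, sets of size $t=m/\Delta^{25}$ are already joined, so far fewer spare vertices are needed. A reservoir with this property appears in Case~B of~\cite{Mon}, where the vertices outside it are covered using P\'osa rotations and long bare paths. Our observation is that the reservoir removes the dependence on $\Delta$, and that no new tool is needed to use it. The lemma which covers the matchmaker also covers the vertices left outside the reservoir, whatever the shape of the tree.

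\step{Trees with few leaves.}
As in~\cite{CLZ}, we remove long bare paths, embed the remaining forest, and restore the paths through a chain of matchings followed by a linking system. We place the roots of the forest on a matchmaker, so that the chain can start directly at the ends of the missing paths.

\step{Linking systems.}
We take two ideas from~\cite{CLZ}. Two consecutive systems, each realising most bijections, together realise all of them. A single bijection can be realised by finding prefixes of the paths in one random graph and applying the expectation-threshold theorem to their completions. In~\cite{CLZ} the prefixes come from an exploration algorithm, and their analysis requires a bound on the number of paths between any two vertices. We instead use rollback to route the prefixes to a fixed set in a uniformly random order. The spread estimate then takes a few lines.

\subsection{Further challenges}

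Our argument does not give the constant $C=1+o(1)$ suggested in~\cite{Mon,CLZ}, for which the method of~\cite{CZ} seems better suited. A combinatorial proof would need a construction of linking systems which avoids the constant factor lost in Theorem~\ref{thm:spread}.

\subsection{Organisation}

Section~\ref{sec:prelim} contains the tools, with full proofs of the embedding lemmas. Section~\ref{sec:linking} constructs the linking system. Section~\ref{sec:roadmap} reduces Theorem~\ref{thm:main} to two deterministic statements, which are proved in Sections~\ref{sec:few} and~\ref{sec:many}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|T|$ for the number of vertices of $T$. For a vertex set $X$, we put $N(X)=\bigcup_{x\in X}N(x)$; note that \emph{this set may meet $X$}. A graph is \emph{$t$-joined} if any two disjoint sets of $t$ vertices have an edge between them. The length of a path counts its edges, and a path is \emph{bare} if its internal vertices have degree $2$.

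Throughout, $n$ is large, implicit constants are absolute, and
\begin{gather*}
\lambda=\ln\ln n,\qquad \Delta=\lfloor\lambda^{1/100}\rfloor,\qquad p=\frac{10^6\ln n}{n},\qquad b=\lceil\sqrt{\ln n}\,\rceil,\\
m=\lceil 3\lambda/p\rceil,\qquad h=300m,\qquad k=\Big\lfloor\frac{n}{100h}\Big\rfloor .
\end{gather*}
Thus $\Delta\to\infty$, every fixed power of $\Delta$ is $o(b)$, and $bh=o(n)$. Also $2\ln n/\lambda\le k\le\ln n$, so $b=o(k)$ and $b^k\ge n$.

\subsection{Probabilistic lemmas}

We use the following standard forms of two classical results.

\begin{lemma}[Chernoff's bound, see~\cite{JLR}]
A binomial variable $X$ with mean $\mu$ satisfies $\bP(X\le\mu/2)\le\e^{-\mu/8}$ and $\bP(X\ge2\mu)\le\e^{-\mu/3}$.
\end{lemma}

\begin{lemma}[Local lemma, see~\cite{AS}]
Consider finitely many events of probability at most $q$, each mutually independent of all but at most $r$ of the others. If $\e q(r+1)\le1$, then with positive probability none of them occurs.
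\end{lemma}

\subsection{Matchings and matchmakers}

\begin{lemma}\label{lem:hall}
Let $A,B$ be disjoint sets of equal size in a $t$-joined graph. Suppose that every set $X$ of at most $t$ vertices in one of them has at least $|X|$ neighbours in the other. Then there is a perfect matching between $A$ and $B$.
\end{lemma}

\begin{proof}
Otherwise, Hall's theorem gives $X\subseteq A$ with $|N(X)\cap B|<|X|$. The set $X'=B\setminus N(X)$ satisfies $|N(X')\cap A|\le|A|-|X|<|X'|$. Hence $|X|,|X'|>t$, although no edge joins $X$ to $X'$.
\end{proof}

\begin{definition}
A \emph{matchmaker} in a graph on $[n]$ is a set $M$ of $h$ vertices such that $|N(X)\cap M|\ge|X|$ for all $X\subseteq[n]$ with $|X|\le2m$.
\end{definition}

As in~\cite{CLZ}, we find matchmakers with the local lemma.

\begin{lemma}\label{lem:matchmakers}
Whp $G(n,p)$ is $m$-joined and has a family $\cM$ of $5b$ disjoint matchmakers.
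\end{lemma}

\begin{proof}
Since $\e n/m\le\ln n$, the graph fails to be $m$-joined with probability at most $\binom nm^2\e^{-pm^2}\le(\ln n)^{-m}$. By Chernoff's bound, whp all degrees lie in $[d/2,2d]$, where $d=(n-1)p$. Moreover, whp
\begin{equation}\label{eq:sparse}
\text{every set of $x$ vertices, $1\le x\le4m$, spans fewer than $25\lambda x$ edges.}
\end{equation}
Indeed, $\e xp/(50\lambda)\le x/(6m)\le2/3$ in this range, so~\eqref{eq:sparse} fails with probability at most
\[
\sum_{x=1}^{4m}\binom nx\Big(\frac{\e xp}{50\lambda}\Big)^{25\lambda x}
\le\sum_{x\ge1}\Big(\frac{\e n}{6m}\Big(\frac23\Big)^{25\lambda-1}\Big)^x
\le\sum_{x\ge1}(\ln n)^{-9x}=o(1).
\]

Fix a graph with these properties, and colour its vertices independently and uniformly with $s=\lfloor d/(400\lambda)\rfloor$ colours. A given vertex has fewer than $100\lambda$ neighbours of some colour with probability at most $s\e^{-25\lambda}\le(\ln n)^{-24}$. This event is mutually independent of all but at most $4d^2$ of the others. By the local lemma, some colouring gives every vertex at least $100\lambda$ neighbours of every colour.

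Let $M$ be a colour class. If $|X|\le2m$ and $|N(X)\cap M|<|X|$, then $X\cup(N(X)\cap M)$ has fewer than $2|X|$ vertices and at least $50\lambda|X|$ edges, contrary to~\eqref{eq:sparse}. So every class has the required expansion. At least $s/2\ge5b$ classes have size at most $2n/s\le h$. As $5bh=o(n)$, we can enlarge $5b$ of them to disjoint sets of size $h$.
\end{proof}

\subsection{Rollback}

The method of this subsection originates in~\cite{FP} and was developed in~\cite{Hax,Gle,Mon,DKN}. We use a version close to the online matching argument of Feldman, Friedman and Pippenger~\cite{FFP}. New vertices are drawn from a set $U$, the \emph{pool}, and we record which neighbour asked for each of them.

\begin{definition}
Fix a graph $H$ and a pool $U\subseteq V(H)$. An \emph{assignment} is a set $f$ of arcs $(x,u)$, with $xu\in E(H)$ and $u\in U$, whose heads $u$ are distinct. The vertices of $U$ that are not heads are \emph{free}, and form the set $U_f$. Let $d_f(x)$ count the arcs with tail $x$. For positive integers $D,t$, we call $f$ \emph{$(D,t)$-extendable} if
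\[
\gamma_f(X):=|N(X)\cap U_f|-\sum_{x\in X}\big(D-d_f(x)\big)\ge0\qquad\text{for all $X\subseteq V(H)$ with $|X|\le2t$.}
\]
A path $x_0x_1\dots x_jy_j\dots y_1y_0$ is \emph{admissible} for $f$ if its internal vertices are free and adding the arcs $(x_{i-1},x_i)$ and $(y_{i-1},y_i)$, $1\le i\le j$, to $f$ gives a $(D,t)$-extendable assignment.
\end{definition}

If $U$ contains $D$ disjoint matchmakers, then the empty assignment is $(D,m)$-extendable.

\begin{lemma}\label{lem:rollback}
Let $H$ be $t$-joined and let $f$ be $(D,t)$-extendable.
\begin{enumerate}[\upshape(i)]
\item Every subset of $f$ is $(D,t)$-extendable.
\item If $|U_f|\ge4Dt$ and $d_f(x)<D$, then $x$ has a free neighbour $u$ such that $f\cup\{(x,u)\}$ is $(D,t)$-extendable.
\item Suppose that $D=2\beta$ for an integer $\beta\ge2$, that $d_f\le\beta$ everywhere and that $|U_f|\ge6Dt$. Let $1\le j\le t$, and let $X,Y\subseteq V(H)\setminus U_f$ be disjoint sets of size at least $t/\beta^j$. Then some admissible path of length $2j+1$ joins $X$ to $Y$.
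\end{enumerate}
\end{lemma}

\begin{proof}
(i) Deleting an arc $(x,u)$ frees $u$. This leaves $\gamma_f(X)$ unchanged if $x\in X$, and cannot decrease it otherwise.

(ii) Call $X$ \emph{tight} if $|X|\le2t$ and $\gamma_f(X)=0$. If $t\le|X|\le2t$, then $N(X)$ misses fewer than $2t$ vertices, so $\gamma_f(X)>4Dt-2t-2Dt\ge0$. Thus tight sets have fewer than $t$ vertices. Since
\[
\gamma_f(X\cup X')+\gamma_f(X\cap X')\le\gamma_f(X)+\gamma_f(X'),
\]
the union of two tight sets is tight. Hence the union $Z$ of all tight sets avoiding $x$ is tight (it may be empty). As $\gamma_f(Z\cup\{x\})\ge0=\gamma_f(Z)$ and $d_f(x)<D$, there is a free vertex $u\in N(x)\setminus N(Z)$. Adding $(x,u)$ lowers $\gamma_f(X)$ only if $x\notin X$ and $u\in N(X)$, and then by one. No such $X$ is tight.

(iii) Put $n_i=\lceil t/\beta^{j-i}\rceil$. Then $n_{i+1}\le\beta n_i$, $n_j=t$ and $n_1+\dots+n_j\le2t+j\le3t$. Choose $X_0\subseteq X$ and $Y_0\subseteq Y$ of size $n_0$. For $i=0,\dots,j-1$, use (ii) to add $n_{i+1}$ arcs with tails in $X_i$, at most $\beta$ at each tail, and let $X_{i+1}$ be the set of their heads. Then construct $Y_1,\dots,Y_j$ in the same way. This uses at most $6t\le2Dt$ free vertices and creates no out-degree above $D$, so (ii) applies throughout. Some edge joins the disjoint $t$-sets $X_j$ and $Y_j$. Follow the new arcs back from its ends to $X_0$ and $Y_0$, and discard the other new arcs by (i).
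\end{proof}

An assignment \emph{supports} a copy of a forest if its arcs are edges of the copy and its heads are exactly the vertices of the copy in $U$. To \emph{grow} the copy at a vertex $x$, we apply (ii) and place the next child of $x$ at $u$. The new assignment supports the new copy.

The next lemma is a variant of~\cite[Lemma~4.2]{Mon}, which in turn builds on work of Glebov, Johannsen and Krivelevich. As there, the paths used for covering get longer as fewer vertices remain to be covered.

\begin{lemma}[Covering]\label{lem:cover}
Let $G$ be an $m$-joined graph on $[n]$, let $D=2\Delta^4$, and let $U$ contain $D$ disjoint matchmakers. Let $Y\subseteq[n]\setminus U$ and $v\in[n]\setminus(U\cup Y)$. Let $T$ be a rooted tree of maximum degree at most $\Delta$, and let $Q\subseteq V(T)$. Suppose that
\[
|U|\ge|T|+6Dm\qquad\text{and}\qquad|Q|\ge\max\{m/\Delta,\ \Delta^{15}|Y|\}.
\]
Then $T$ embeds into $G[U\cup Y\cup\{v\}]$ so that the root goes to $v$, the image of $Q$ contains $Y$, and the copy is supported by a $(D,m)$-extendable assignment.
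\end{lemma}

\begin{proof}
For $j\ge5$, put $z_j=\lfloor|Q|/\Delta^{3j}\rfloor$. Then $z_5\ge|Y|$, and $z_j=0$ for $j>\ln n$. A \emph{$j$-slot} is a path of length $2j+1$ in $T$ which leads away from the root and ends in $Q$. Its first vertex is its \emph{top}.

We first select $2z_j$ $j$-slots for each $j\ge5$, in decreasing order of $j$. To select one, take a deepest remaining vertex of $Q$ and its ancestor $x$ at distance $2j+1$, record the path between them, and delete $x$ with all its descendants. This deletes at most $\Delta^{2j+2}$ vertices of $Q$, and $\sum_{j\ge5}2z_j\Delta^{2j+2}\le|Q|/2$. So whenever a $j$-slot is due, at least $|Q|/2\ge\Delta^{3j}/2\ge\Delta^{2j+1}$ vertices of $Q$ remain. They cannot all have depth at most $2j$, so $x$ exists.

Now restore $T$, map its root to $v$ and start with the empty assignment. Process the slots in the reverse of the order of selection, and call the treatment of the $j$-slots \emph{round $j$}. Given a $j$-slot, grow the copy until it reaches the top $x$, adding only $x$ and its ancestors. No proper descendant of $x$ is embedded yet, since the slots processed earlier survived the deletion of $x$. If an admissible path of length $2j+1$ leads from the image of $x$ to an uncovered vertex of $Y$, map the slot onto it and add its $2j$ arcs. Otherwise the slot \emph{fails}, and we move on. The assignment $f$ always supports the copy, so $d_f\le\Delta$ and $|U_f|\ge6Dm$ throughout.

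We claim that at most $z_j$ vertices of $Y$ are uncovered when round $j$ begins. This holds for $j=5$. Suppose that it holds for $j$, but that the set $Y'$ left uncovered after round $j$ has more than $z_{j+1}$ vertices. Then fewer than $z_j$ slots succeeded in this round, so more than $z_j\ge z_{j+1}$ failed. Let $X$ be the set of images of their tops. Both $X$ and $Y'$ have size at least
\[
z_{j+1}+1>|Q|/\Delta^{3j+3}\ge m/\Delta^{4j}.
\]
By Lemma~\ref{lem:rollback}(iii), an admissible path of length $2j+1$ joins $X$ to $Y'$. Since the assignment has only grown, Lemma~\ref{lem:rollback}(i) shows that this path was admissible when the corresponding slot failed. This contradiction proves the claim.

Hence $Y$ is eventually covered by vertices of $Q$. We finish by growing the rest of $T$.
\end{proof}

\subsection{Spread measures}

A random set $F$ is \emph{$q$-spread} if $\bP(S\subseteq F)\le q^{|S|}$ for every set $S$. We use the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}, with the explicit bounds given by Bell~\cite[Theorem~3]{Bell}.

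\begin{theorem}\label{thm:spread}
Let $F$ be a $q$-spread random set of $\ell\ge2$ edges of $K_n$. If $p>200q\ln\ell$, then with probability at least $1-1/\ell$ the graph $G(n,p)$ contains some possible value of $F$.
\end{theorem}

\section{Linking systems via random prefixes}\label{sec:linking}

In this section, $G_1$ is a fixed $m$-joined graph on $[n]$ with a family $\cM$ of $5b$ disjoint matchmakers, $G_2\sim G(n,p)$, and $G=G_1\cup G_2$. It is convenient to have all terminals of the linking system in one set.

\begin{definition}
A set $L$ \emph{links} a subset $A$ of size $2h$ if, for every partition of $A$ into pairs, $L$ can be partitioned into $h$ paths of length $12k+5$, each joining one of the pairs. In particular, $|L|=(12k+6)h$.
\end{definition}

\begin{proposition}\label{prop:linking}
Whp $G$ has a set $L$ which links the union of two members of $\cM$ and is disjoint from $b-4$ members of $\cM$.
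\end{proposition}

\subsection{Proof of Proposition~\ref{prop:linking}: reduction to one bijection}

Let $A,A',I$ be disjoint sets with $|A|=|A'|=2h$ and $|I|=6hk$. A bijection $\tau\colon A\to A'$ is \emph{routed through $I$} if there are disjoint paths of length $3k+1$, one from each $x\in A$ to $\tau(x)$, whose internal vertices together form $I$.

\begin{lemma}\label{lem:route}
Fix $A,A',I,\tau$ as above, where $I$ contains $2b$ members of $\cM$. Then $\tau$ is routed through $I$ in $G$ with probability at least $1-1/(2hk)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:linking}]
Choose disjoint sets $A,A',A''$ of size $2h$ and $I,I'$ of size $6hk$, and let $L$ be their union. Since $|L|\le n/8$ and $bh=o(n)$, we can arrange that $A$ and $A''$ each consist of two members of $\cM$, that $I$ and $I'$ each contain $2b$ members, and that $L$ meets no other member.

By Lemma~\ref{lem:route} and Markov's inequality, whp more than half of the bijections $A\to A'$ are routed through $I$, and more than half of the bijections $A'\to A''$ are routed through $I'$. Then, for every bijection $\tau\colon A\to A''$, there is a bijection $\pi\colon A\to A'$ such that both $\pi$ and $\tau\circ\pi^{-1}$ are routed. Concatenating the paths partitions $L$ into paths of length $6k+2$ from $x$ to $\tau(x)$, $x\in A$.

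By Lemma~\ref{lem:hall}, the two matchmakers in $A''$ are joined by a perfect matching. Given a partition of $A$ into pairs, choose $\tau$ to send the pairs to the edges of this matching, and add these edges to the paths.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:route}}

Choose a set $B\subseteq I$ of size $2h$ which avoids the $2b$ matchmakers, and put $N=2h(k-1)\ge n/100$.

For each bijection $\sigma\colon A\to B$, fix disjoint paths of length $2k+1$ in $G_1$, from each $x\in A$ to $\sigma(x)$, with internal vertices in $I\setminus B$. They are obtained one after another from Lemma~\ref{lem:rollback}(iii), with pool $I\setminus B$, $t=m$, $\beta=b$, $j=k$, $X=\{x\}$ and $Y=\{\sigma(x)\}$. The lemma applies because $b^k\ge m$ and at least $N\ge12bm$ vertices stay free. Let $I_\sigma$ be the set of the $N$ vertices of $I$ which these paths miss.

Choose $\sigma$ uniformly at random, and then order $I_\sigma$ uniformly at random. Cut the ordering into $2h$ blocks of $k-1$ vertices, indexed by $A$. Let $F\subseteq E(K_n)$ consist of the $2h$ paths which run from $\sigma(x)$ through the block of $x$ to $\tau(x)$. Then $|F|=2hk$, and $\tau$ is routed through $I$ as soon as $G_2$ contains a possible value of $F$. Since $p>200\,(4\e/N)\ln n$, by Theorem~\ref{thm:spread} it suffices to show that $F$ is $(4\e/N)$-spread.

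Direct the paths of $F$ from $B$ to $A'$. Fix a set $S$ of $s$ edges, and one of its at most $2^s$ orientations $\vec S$ that can occur in $F$. Then $\vec S$ is a union of disjoint directed paths. Let $r$ of them have length $k$. Each of these runs from $B$ to $A'$ and so prescribes one value of $\sigma$. The probability that $\sigma$ takes these $r$ values is $(2h-r)!/(2h)!$.

Given $\sigma$, at most $(N-s+r)!$ orderings of $I_\sigma$ produce $\vec S$. To see this, suppose that one does, and consider a component of $\vec S$ with $i$ arcs. If it meets $B\cup A'$, it fixes the positions of $i$ vertices of $I_\sigma$, or of $i-1$ vertices when $i=k$; remove these vertices. Otherwise its $i+1$ vertices are consecutive in a known order; merge them into one object. There remain $N-s+r$ objects, and their relative order determines the ordering.

For $0\le i\le a$ we have $a!/(a-i)!\ge(a!)^{i/a}\ge(a/\e)^i$. Together with $(k-1)^r\le2^{kr}\le2^s$, this bounds the probability of $\vec S$ by
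\[
\Big(\frac{\e}{2h}\Big)^r\Big(\frac{\e}{N}\Big)^{s-r}=(k-1)^r\Big(\frac{\e}{N}\Big)^s\le\Big(\frac{2\e}{N}\Big)^s.
\]
Summing over the orientations gives $\bP(S\subseteq F)\le(4\e/N)^s$.\qed

\section{A roadmap for the embedding}\label{sec:roadmap}

From now on, $t=\lceil m/\Delta^{25}\rceil$. The following definition lists everything we need from the random graph.

\begin{definition}
A graph $G$ on $[n]$ is \emph{suitable} if it is $m$-joined and has a family $\cM$ of $5b$ disjoint matchmakers such that:
\begin{enumerate}[(G1)]
\item some set $L$ links the union of two members of $\cM$ and is disjoint from $b-4$ members of $\cM$;
\item $G[W]$ is $t$-joined, where $W$ is the union of some $\Delta^{25}+1$ members of $\cM$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:few}
A suitable graph contains every $T\in\cT_{n,\Delta}$ with at most $2m$ leaves.
\end{proposition}

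\begin{proposition}\label{prop:many}
A suitable graph contains every $T\in\cT_{n,\Delta}$ with more than $2m$ leaves.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G(n,2p)$ can be coupled to contain two independent copies $G_1,G_2$ of $G(n,p)$. So it suffices to show that $G_1\cup G_2$ is whp suitable. Reveal $G_1$, take $\cM$ from Lemma~\ref{lem:matchmakers}, and fix a union $W$ of $\Delta^{25}+1$ of its members. Now reveal $G_2$. Proposition~\ref{prop:linking} gives (G1) whp. Since $pt^2\ge3\lambda m/\Delta^{50}\ge3\Delta^{50}m$, the probability that (G2) fails is at most
\[
4^{|W|}\e^{-pt^2}\le\exp\big(O(\Delta^{25}m)-3\Delta^{50}m\big)=o(1).\qedhere
\]
\end{proof}

In the next two sections, $G$ is a suitable graph and $v$ is a vertex outside $L$ and outside all members of $\cM$.

\section{Trees with few leaves: matchings into the linking system}\label{sec:few}

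\begin{proof}[Proof of Proposition~\ref{prop:few}]
Put $\ell=(12k+5)+2(\Delta+1)$, so that $\ell+1\le n/(8h)$. Fewer than $4m$ vertices of $T$ have degree other than $2$, and the remaining vertices induce fewer than $4m$ paths. These contain at least $(n-4m)/(\ell+1)-4m\ge h$ disjoint paths of length $\ell$. Fix $h$ of them, $P_1,\dots,P_h$.

Root $T$ at a leaf $\rho$, so that each $P_i$ has an upper and a lower end. Deleting the internal vertices of the $P_i$ leaves a forest whose roots are $\rho$ and the $h$ lower ends. It has $n-h\ell-1$ other vertices, among them the $h$ upper ends.

Choose $M_0,\dots,M_\Delta\in\cM$ disjoint from $L$. Map $\rho$ to $v$ and the lower ends onto $M_0$. The pool
\[
U=[n]\setminus(L\cup M_0\cup\dots\cup M_\Delta\cup\{v\})
\]
contains $\Delta$ members of $\cM$ and has size $(n-h\ell-1)+\Delta h$. Since $\Delta h\ge4\Delta m$, we can grow the whole forest by Lemma~\ref{lem:rollback}(ii), keeping a $(\Delta,m)$-extendable assignment.

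Let $Y_0$ be the image of the upper ends, and split the $\Delta h$ free vertices into sets $Y_1,\dots,Y_\Delta$ of size $h$. Let $A$ be the set linked by $L$. The sets
\[
M_0\cup Y_0,\quad M_1\cup Y_1,\quad\dots,\quad M_\Delta\cup Y_\Delta,\quad A
\]
are disjoint, have size $2h$, and each contains a matchmaker. By Lemma~\ref{lem:hall}, consecutive sets are joined by perfect matchings. These form $2h$ disjoint paths of length $\Delta+1$ from the images of the ends of the $P_i$ to $A$.

Pair two vertices of $A$ if they are reached from the two ends of the same $P_i$. By (G1), these pairs are joined by disjoint paths of length $12k+5$ in $L$. This embeds every $P_i$ with the correct length $\ell$ and completes the copy of $T$.
\end{proof}

\begin{remark}\label{rem:cycles}
The same proof embeds every $n$-vertex union of disjoint cycles of length at least $n/h=O(\ln n/\ln\ln n)$. There are at most $h$ cycles, and they contain at least $n/(\ell+1)-h\ge h$ disjoint paths of length $\ell$. Choose $P_1,\dots,P_h$ with at least one on each cycle. Deleting their internal vertices leaves $h$ paths. Root each at one end, let the other ends play the role of the upper ends, and add $v$ to the pool.
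\end{remark}

\section{Trees with many leaves: covering down to a reservoir}\label{sec:many}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Write the set in (G2) as $W=M\cup R$, where $M\in\cM$ and the reservoir $R$ is the union of $\Delta^{25}$ other members of $\cM$. Put
\[
D=2\Delta^4\qquad\text{and}\qquad a=4Dt=O(m/\Delta^{21}).
\]

\step{Step 1: a small matchmaker for the reservoir.}
In the $t$-joined graph $G[W]$ with pool $M$, the empty assignment is $(1,t)$-extendable. Apply Lemma~\ref{lem:rollback}(ii) at $h-a$ distinct vertices $x\in M$, which is possible as $a\ge4t$. Let $P\subseteq M$ be the set of the $a$ vertices that are still free. No tail lies in $R$, so extendability gives
\begin{equation}\label{eq:P}
|N(X)\cap P|\ge|X|\qquad\text{for all $X\subseteq R$ with $|X|\le t$.}
\end{equation}
We keep $P$ and discard this assignment.

\step{Step 2: dividing the tree and the graph.}
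A \emph{branch} is a component of $T$ minus an edge. Take an inclusion-minimal branch with at least $|R|/\Delta$ vertices. It consists of one vertex and at most $\Delta-1$ smaller branches, so it has at most $|R|=o(n)$ vertices. Its complement is a branch too, and so contains a second such minimal branch. One of these two contains at most half of the leaves of $T$. Let $T_1$ be its complement, let $\rho$ be the vertex of $T_1$ adjacent to it, and let $T_2$ be this branch together with $\rho$. Root $T_1$ and $T_2$ at $\rho$. Then $T_1$ contains more than $m$ leaves of $T$, none of which is $\rho$, and
\[
|T_1|+|T_2|=n+1,\qquad \Delta^{24}h\le|T_2|-1\le|R|.
\]
Choose $U_2\subseteq R$ of size $|T_2|-7Dm$ containing $D$ members of $\cM$, and let $U_1=[n]\setminus(U_2\cup P\cup\{v\})$. Then $U_1$ also contains $D$ members of $\cM$, and
\[
|U_1|=|T_1|+7Dm-a-2\ge|T_1|+6Dm,\qquad |U_2|\ge\Delta^{24}m.
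\]

\step{Step 3: covering $P$ by parents of leaves.}
Let $Q_1$ be the set of neighbours of those leaves of $T$ that lie in $T_1$. Then $|Q_1|\ge m/\Delta\ge\Delta^{15}a$. By Lemma~\ref{lem:cover}, embed $T_1$ into $U_1\cup P\cup\{v\}$ so that $\rho$ goes to $v$ and $Q_1$ covers $P$.

For each vertex mapped to $P$, remove from the copy one adjacent leaf of $T$. These $a$ \emph{postponed} leaves had their images in $U_1$. The set $Y$ of vertices of $U_1$ that are now uncovered has size $7Dm+a-1\le8Dm$.

\step{Step 4: covering everything outside the reservoir.}
Let $Q_2$ be the vertex set of a subtree of $T_2$ which contains $\rho$ and has $8\Delta^{15}Dm$ vertices. Let $T_2'$ be the subtree of $T_2$ spanned by $Q_2$ and its neighbours. Then $|T_2'|+6Dm=O(\Delta^{20}m)$, which is less than $|U_2|$. By Lemma~\ref{lem:cover}, embed $T_2'$ into $U_2\cup Y\cup\{v\}$ so that $\rho$ goes to $v$ and $Q_2$ covers $Y$. Let $f$ be the $(D,m)$-extendable assignment, with pool $U_2$, that supports this copy.

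The uncovered vertices of $G$ are now exactly the free vertices of $U_2$. Also, a vertex of $T_2'$ with an unembedded child in $T_2$ is not in $Q_2$, so its image lies in $U_2\subseteq W$.

\step{Step 5: finishing inside $W$.}
Delete from $f$ the arcs whose tails lie outside $W$, and delete their heads from the pool. This changes neither the set of free vertices nor the values of $d_f$ on $W$. Since $t\le m$, we obtain a $(D,t)$-extendable assignment in the $t$-joined graph $G[W]$.

Grow the rest of $T_2$ by Lemma~\ref{lem:rollback}(ii) applied in $G[W]$. Out-degrees stay at most $\Delta<D$. The number of free vertices always equals the number of unembedded vertices of $T$, and this is at least $a=4Dt$ because of the postponed leaves. So the lemma applies at every step.

We are left with a set $Z\subseteq R$ of exactly $a$ free vertices. The copy of $T_2$ avoids $P$, so no tail lies in $P$, and extendability gives $|N(X)\cap Z|\ge|X|$ for all $X\subseteq P$ with $|X|\le t$. By this and~\eqref{eq:P}, Lemma~\ref{lem:hall} applies in $G[W]$ and yields a perfect matching between $P$ and $Z$. The matching embeds the postponed leaves. This completes the proof of the proposition, and with it the proof of Theorem~\ref{thm:main}.
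\end{proof}

\end{document}
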